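\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\EP}{\operatorname{EP}}
\newcommand{\AV}{\operatorname{AV}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caN}{\mathcal{N}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
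\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Dirac cohomology and higher Ext groups]{Dirac cohomology and higher Ext groups for weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B10, 17B55, 18G80}

\begin{abstract}
Let $\frg$ be a complex reductive Lie algebra and $\frr$ a proper reductive subalgebra of full rank, for instance a Cartan subalgebra. Consider the category of all $(\frg,\frr)$-modules with a fixed Casimir eigenvalue. We prove that for every $n\geq\dim\frg/\frr$, the group $\Ext^n(M,N)$ in this category is the space of $\frr$-maps of parity $n$ between the Dirac cohomologies of $M$ and $N$. Thus Dirac cohomology vanishes exactly on the modules of finite projective dimension. It also identifies the singularity category with a semisimple category of $\frr$-modules. We deduce that the Euler-Poincar\'e pairing of two modules with Casimir eigenvalues equals their Dirac index pairing whenever the former is defined. This removes the finite multiplicity hypothesis from a theorem of Huang and Xiao.
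\end{abstract}

\maketitle

\section{Introduction}

Dirac operators entered representation theory through Parthasarathy's work on the discrete series \cite{Pa}. Their algebraic form led Vogan to attach to a Harish-Chandra module $M$ its Dirac cohomology $H_D(M)$. Huang and Pand\v zi\'c \cite{HP1} showed that the infinitesimal character of $M$ can be read off from any constituent of $H_D(M)$. With Kostant's cubic operator \cite{Ko}, the construction applies to pairs $(\frg,\frr)$ which need not be symmetric. In particular it applies to weight modules, for which $\frr$ is a Cartan subalgebra $\frh$.

Dirac cohomology is closely tied to extensions. In the equal rank case, the Ext groups between a simple finite-dimensional module and a simple unitary module with the same infinitesimal character add up to the space of maps between their Dirac cohomologies \cite[Chapter 8]{HP2}. Without unitarity, the general statement available so far is an identity between the Euler-Poincar\'e pairing and the pairing of the Dirac indices $I=H_D^+-H_D^-$:
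\begin{equation}\label{intro1}
\EP_{\frg,\frr}(M,N):=\sum_n(-1)^n\dim\Ext^n_{\frg,\frr}(M,N)=[I(M),I(N)]_\frr .
\end{equation}
For Harish-Chandra modules it was conjectured by Renard \cite{R}, and it follows from his results together with the proof of Kazhdan's orthogonality conjecture by Huang, Mili\v ci\'c and Sun \cite{HMS}; see also \cite{BPT}. For finitely generated weight modules with finite-dimensional weight spaces, it is the main theorem of Huang and Xiao \cite[Theorem 6.1]{HX}. The proofs in \cite{HMS} and \cite{HX} need finite multiplicities, and both use a classification of the simple modules.

Our first aim is to find an isomorphism behind \eqref{intro1}. The groups $\Ext_{\frg,\frr}^n$ cannot themselves be recovered from Dirac cohomology, which is often zero. The remedy is to allow only those extensions on which the Casimir element acts by a fixed scalar $c$. Write $\Ext^n_c$ for the resulting groups. We prove in Theorem \ref{stable} that
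\begin{equation}\label{intro2}
\Ext^n_c(M,N)\simeq\Hom^{\bar n}_\frr(H_D(M),H_D(N))\qquad\text{for all } n\geq\dim\frg/\frr,
\end{equation}
where the right side consists of the maps of parity $n$. Here $M$ and $N$ are arbitrary $(\frg,\frr)$-modules with Casimir eigenvalue $c$, and the bound on $n$ is sharp. It follows that $H_D(M)=0$ if and only if $M$ has finite projective dimension among such modules. This gives a homological meaning to the vanishing theorem of \cite{HX}. We also show that $H_D$ is an equivalence from the singularity category onto an explicit semisimple category (Theorem \ref{sing}).

Our second aim is to find the full range of validity of \eqref{intro1}. A long exact sequence links $\Ext_c^n$ with $\Ext^n_{\frg,\frr}$. From it we obtain a single vector space $R$ such that
\[
\begin{aligned}
\Ext^{\mathrm{even}}_{\frg,\frr}(M,N)&\simeq\Hom^+_\frr(H_D(M),H_D(N))\oplus R,\\
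\Ext^{\mathrm{odd}}_{\frg,\frr}(M,N)&\simeq\Hom^-_\frr(H_D(M),H_D(N))\oplus R
\end{aligned}
\]
(Theorem \ref{main}). So for modules with Casimir eigenvalues, \eqref{intro1} holds \emph{as soon as its left side is defined}, and Dirac cohomology bounds the even and the odd Ext groups separately. We recover \eqref{intro1} in the two cases above by one argument, which uses no classification. The new cases include all holonomic weight modules. Among these are the simple Gelfand-Tsetlin modules and the Harish-Chandra modules of the equal rank real forms, whose weight spaces are usually infinite-dimensional.

Several earlier ideas enter the proofs. For symmetric pairs, the relative cochain complex was written in terms of spinors in \cite[Chapter II]{BW} and \cite{HP2}. Renard \cite{R} used this to express the two sides of \eqref{intro1} as indices of two Fredholm pairs on the same space, but did not obtain their equality in this way. We observe that the commutator with the Dirac operator is a system of higher homotopies for the Casimir element, in the sense of Shamash \cite{Sh} and Eisenbud \cite{E}. Theorem \ref{sing} is a noncommutative counterpart of the description of Cohen-Macaulay modules on quadrics \cite{BEH,Kn}. Cubic Dirac operators appear as matrix factorizations in a different setting, that of compact groups and loop groups, in the work of Freed and Teleman \cite{FT}.

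Section 2 sets up Dirac cohomology and the Dirac index without admissibility. Section 3 proves \eqref{intro2}, and Section 4 determines the singularity category. Section 5 collects the finiteness results needed for holonomic modules. The theorem on the Euler-Poincar\'e pairing and its consequences are in Section 6.

\section{Dirac cohomology and the Dirac index}

Fix a complex reductive Lie algebra $\frg$, a Cartan subalgebra $\frh$, and a nondegenerate invariant symmetric form $(\,,)$ extending the Killing form of $[\frg,\frg]$. Let $\frr$ be a subalgebra which is reductive in $\frg$ and on which the form is nondegenerate. Put $\frs=\frr^\perp$. We assume throughout that
\[
m:=\dim\frs\ \text{ is even and positive.}
\]
Every proper reductive subalgebra containing $\frh$ satisfies these conditions. Let $Z_1,\dots,Z_m$ be an orthonormal basis of $\frs$. Write $U=U(\frg)$, and let $\Omega$ and $\Omega_\frr$ be the Casimir elements of $\frg$ and $\frr$.

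\subsection{Modules with a Casimir eigenvalue}
A \emph{$(\frg,\frr)$-module} is a $\frg$-module which is a sum of finite-dimensional simple $\frr$-modules. It is \emph{admissible} if their multiplicities are finite. The $(\frg,\frh)$-modules are the \emph{weight modules}. Let $\caC$ be the category of all $(\frg,\frr)$-modules and $\Ext^n_{\frg,\frr}$ its Ext groups. This category has enough injectives, and it has enough projectives of the form
\[
P(W)=U\otimes_{U(\frr)}W,
\]
where $W$ is a sum of finite-dimensional simple $\frr$-modules \cite[I.2]{BW}.

For $c\in\bbC$ put $\omega=\Omega-c$. Let $\caC_c$ be the full subcategory of modules killed by $\omega$. It is abelian, and we write $\Ext_c^n$ for its Ext groups.

Let $A=\operatorname{Sym}(\frg/\frr)=\operatorname{Sym}(\frs)$ and $q=\sum_iZ_i^2\in A$. The PBW filtration gives $\gr P(W)=A\otimes W$, and the symbol of $\omega$ acts on this space as $q\neq0$. Hence
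\begin{equation}\label{inj}
\omega\ \text{ is injective on }P(W)\text{ for every }c.
\end{equation}

\begin{lemma}\label{proj}
The module $P(W)/\omega P(W)$ is projective in $\caC_c$. If $J$ is injective in $\caC$, then $\omega J=J$, and $J_c:=\Ker(\omega|_J)$ is injective in $\caC_c$. Every object of $\caC_c$ is a quotient of a module of the first kind and embeds in a module $J_c$.
\end{lemma}

\begin{proof}
For $N\in\caC_c$ we have $\Hom_\frg(P(W)/\omega P(W),N)=\Hom_\frr(W,N)$ and $\Hom_\frg(N,J_c)=\Hom_\frg(N,J)$. This gives everything except $\omega J=J$. By \eqref{inj}, every map $P(W)\to J$ extends along $\omega:P(W)\to P(W)$, so its image lies in $\omega J$. Now take a surjective such map.
\end{proof}

\subsection{Dirac cohomology}
Let $C(\frs)$ be the Clifford algebra with relations $xy+yx=2(x,y)$, and let $S=S^+\oplus S^-$ be its spin module. Through $\frr\to\mathfrak{so}(\frs)\subset C(\frs)$, the spaces $S^\pm$ are semisimple $\frr$-modules. Since $m$ is even, $C(\frs)=\End(S)$ as $\bbZ_2$-graded algebras with $\frr$-action. Put $b_{ijk}=([Z_i,Z_j],Z_k)$. The cubic Dirac operator is the odd $\frr$-invariant element
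\[
D=\sum_iZ_i\otimes Z_i+1\otimes v\in U\otimes C(\frs),\qquad v=-\frac12\sum_{i<j<k}b_{ijk}Z_iZ_jZ_k .
\]
Kostant \cite[Theorem 2.16]{Ko} proved that
\[
D^2=\Omega\otimes1-\Omega_{\frr,\Delta}+\kappa,
\]
where $\Omega_{\frr,\Delta}$ is the image of $\Omega_\frr$ under the diagonal embedding and $\kappa$ is a constant. For $M\in\caC$, the operator $D$ acts on $M\otimes S$. The \emph{Dirac cohomology} of $M$ is the $\bbZ_2$-graded $\frr$-module
\[
H_D(M)=\Ker D/(\Ker D\cap\operatorname{Im}D)=H_D^+(M)\oplus H^-_D(M).
\]

Let $E$ be a finite-dimensional simple $\frr$-module, and let $c(E)$ be the scalar by which $\Omega_\frr-\kappa$ acts on it. Put $M_E=\Hom_\frr(E,M\otimes S)$. Kostant's formula says that
\begin{equation}\label{square}
D^2=\Omega-c(E)\quad\text{on }M_E .
\end{equation}
Suppose that $M\in\caC_c$. Let $K(M)$ be the sum of the isotypic components of $M\otimes S$ with $c(E)=c$. Then $D^2=0$ on $K(M)$, and $D$ is invertible on the other components. So $H_D(M)$ is the cohomology of the $\bbZ_2$-graded complex $K(M)$. The functor $K$ is exact. Hence a short exact sequence in $\caC_c$ gives a six-term exact sequence in Dirac cohomology, as in \cite{HPR}.

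For graded $\frr$-modules, $\Hom_\frr^+$ and $\Hom_\frr^-$ denote the even and the odd maps. The superscript $\bar n$ stands for $+$ if $n$ is even and for $-$ if $n$ is odd. When both dimensions are finite, we put
\[
[W,W']_\frr=\dim\Hom_\frr^+(W,W')-\dim\Hom_\frr^-(W,W').
\]
For finite-dimensional modules this depends only on the virtual modules $W^+-W^-$ and $W'^+-W'^-$. We use the same symbol for the pairing of virtual modules.

\subsection{Dirac index}
Let $M\in\caC_c$ be generated by a finite-dimensional $\frr$-stable subspace $M_0$, and filter it by $M_{\leq j}=U_{\leq j}M_0$. Each $M_{\leq j}$ is $\frr$-stable, so $\gr M$ is a finitely generated $A$-module. It is killed by $q$. The element
\[
\bar D=\sum_iZ_i\otimes Z_i\in A\otimes C(\frs)
\]
has square $q$, so it is a differential on $\gr M\otimes S$. Denote its cohomology by $\bar H(M)$.

\begin{prop}\label{finite}
Let $M\in\caC_c$ be finitely generated. Then $\bar H(M)$ and $H_D(M)$ are finite-dimensional. For each $E$ with $c(E)=c$ there is an integer $k\geq0$ such that, for both signs, the multiplicities satisfy
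\[
[\bar H^\pm(M):E]=[H_D^\pm(M):E]+k.
\]
\end{prop}

\begin{proof}
We have $\bar D(1\otimes Z_i)+(1\otimes Z_i)\bar D=2Z_i\otimes1$. So the finitely generated $A$-module $\bar H(M)$ is killed by $\frs$, and is finite-dimensional.

Consider the $\bbZ$-graded complex $L^n=\Hom_\frr(E,M\otimes S^{\bar n})$ with differential $D$. It is filtered by the subcomplexes $L^n_{\leq j}=\Hom_\frr(E,M_{\leq j+n}\otimes S^{\bar n})$. In each degree the filtration is exhaustive and bounded below, so its spectral sequence converges \cite[Theorem 5.5.1]{W}. In total degree $n$, the first page is $\Hom_\frr(E,\bar H^{\bar n}(M))$ and the abutment is $\Hom_\frr(E,H_D^{\bar n}(M))$. The pages and their differentials are $2$-periodic in $n$. Passing to the next page therefore lowers the even and the odd dimension by the same number, namely the sum of the ranks of the two differentials. This proves the formula, which in turn shows that $H_D(M)$ is finite-dimensional.
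\end{proof}

Call $M\in\caC$ \emph{$\Omega$-finite} if a nonzero polynomial in $\Omega$ kills it. Since $U$ is noetherian, a finitely generated $\Omega$-finite module has a finite filtration whose subquotients $M_i$ are finitely generated and have Casimir eigenvalues. Its \emph{Dirac index} is the finite-dimensional virtual $\frr$-module
\[
I(M)=\sum_i\bigl(H_D^+(M_i)-H_D^-(M_i)\bigr).
\]
By the six-term sequence, refining the filtration does not change this sum. By Schreier's refinement theorem, $I(M)$ is then well defined and additive on short exact sequences.

A finitely generated admissible module $M$ is $\Omega$-finite, because $\Omega$ preserves its isotypic components. All the spaces $M_E$ are then finite-dimensional, so $I(M)=M\otimes S^+-M\otimes S^-$. This is the spin index used in \cite{HX}.

\section{The Dirac operator and higher Ext groups}

This section shows that the Dirac operator defines a complex computing $\Ext_c^n$. The isomorphism \eqref{intro2} and a vanishing criterion follow.

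\subsection{The commutator with $D$}
For $M,N\in\caC$ put
\[
X(M,N)=\Hom_\frr(M\otimes S,N\otimes S),\qquad \delta\phi=D\phi-(-1)^{|\phi|}\phi D,
\]
where $|\phi|$ is the parity of $\phi$. Identify $\End(S)=C(\frs)$ with $\bigwedge\frs$ by the Chevalley map, and $\frs$ with its dual by the form. Then $X=\bigoplus_{p=0}^mX^p$, where
\[
\textstyle X^p(M,N)=\bigl(\Hom_\bbC(M,N)\otimes\bigwedge^p\frs\bigr)^\frr=\Hom_\frr(\bigwedge^p\frs\otimes M,N).
\]
Each $X^p(M,N)$ is an exact functor of $N$. These are the relative cochains of $(\frg,\frr)$ with values in $\Hom_\bbC(M,N)$. With the Chevalley-Eilenberg differential $d$, they compute $\Ext^p_{\frg,\frr}(M,N)$ \cite[I.2.5]{BW}.

\begin{lemma}\label{delta}
We have $\delta=d+\partial+\partial'$, where $\partial$ has degree $-1$ and $\partial'$ has degree $-3$. Moreover $\delta^2\phi=\Omega\phi-\phi\Omega$.
\end{lemma}

\begin{proof}
Let $\epsilon_i$ and $\iota_i$ be exterior multiplication and contraction by $Z_i$. For $a\in\bigwedge^p\frs$ the Clifford products are
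\begin{equation}\label{cliff}
Z_ia=(\epsilon_i+\iota_i)a,\qquad(-1)^paZ_i=(\epsilon_i-\iota_i)a.
\end{equation}
For $f\in\Hom_\bbC(M,N)$ it follows that
\[
\delta(f\otimes a)=\sum_i(Z_if-fZ_i)\otimes\epsilon_ia+\sum_i(Z_if+fZ_i)\otimes\iota_ia+f\otimes(va-(-1)^pav).
\]
For distinct $i,j,k$, formula \eqref{cliff} shows that the supercommutator with $Z_iZ_jZ_k$ is
\[
\begin{aligned}
&(\epsilon_i+\iota_i)(\epsilon_j+\iota_j)(\epsilon_k+\iota_k)-(\epsilon_i-\iota_i)(\epsilon_j-\iota_j)(\epsilon_k-\iota_k)\\
&\qquad=2(\epsilon_i\epsilon_j\iota_k+\epsilon_j\epsilon_k\iota_i+\epsilon_k\epsilon_i\iota_j)+2\iota_i\iota_j\iota_k .
\end{aligned}
\]
So $\delta$ has components of degrees $1$, $-1$ and $-3$ only. The component of degree $1$ is
\[
f\otimes a\mapsto\sum_i(Z_if-fZ_i)\otimes\epsilon_ia-\frac12\sum_{i,j,k}b_{ijk}\,f\otimes\epsilon_i\epsilon_j\iota_ka,
\]
which is the formula for $d$. Finally, $\delta^2\phi=D^2\phi-\phi D^2$, and $\phi$ commutes with $\Omega_{\frr,\Delta}$. Kostant's formula gives the last assertion.
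\end{proof}

\begin{lemma}\label{total}
Let $M,N\in\caC_c$. Then $\delta^2=0$, and restricting cocycles to $K(M)$ induces an isomorphism of $\bbZ_2$-graded spaces
\[
H(X(M,N),\delta)\simeq\Hom_\frr(H_D(M),H_D(N)).
\]
\end{lemma}

\begin{proof}
Lemma \ref{delta} gives $\delta^2=0$. By Schur's lemma, $X(M,N)$ is the product over all $E$ of the complexes $\Hom_\bbC(M_E,N_E)$. By \eqref{square}, $D^2$ acts on both $M_E$ and $N_E$ by $t=c-c(E)$. If $t\neq0$, the operator $h\phi=D\phi/2t$ satisfies $\delta h+h\delta=1$, so this factor is acyclic. If $t=0$, then $M_E$ and $N_E$ are complexes of vector spaces. Each is the direct sum of its cohomology and a contractible complex, so the factor has cohomology $\Hom_\bbC(H(M_E),H(N_E))$. Taking the product over $E$ proves the lemma.
\end{proof}

\subsection{Extensions with a fixed Casimir eigenvalue}
Put
\[
F^n(M,N)=X^n\oplus X^{n-2}\oplus X^{n-4}\oplus\cdots,
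\]
where $X^p=0$ unless $0\leq p\leq m$. By Lemma \ref{delta}, $\delta F^n\subset F^{n+1}$. For $M,N\in\caC_c$ we thus have a complex $0\to F^0\to F^1\to\cdots$. It is modelled on the construction of \cite{Sh,E} for commutative hypersurfaces.

\begin{prop}\label{model}
For $M,N\in\caC_c$ there are natural isomorphisms
\[
\Ext^n_c(M,N)\simeq H^n(F^\bullet(M,N),\delta),\qquad n\geq0,
\]
compatible with the connecting homomorphisms in $N$.
\end{prop}

\begin{proof}
Fix $M$ and denote the right side by $T^n(N)$. Each $F^n(M,-)$ is exact, so the $T^n$ form a cohomological $\delta$-functor on $\caC_c$. On $F^0=X^0$ we have $\delta=d$, so $T^0(N)=\Hom_\frg(M,N)$. An effaceable $\delta$-functor is universal. By Lemma \ref{proj}, it is therefore enough to show that $T^n(J_c)=0$ for $n>0$ and $J$ injective in $\caC$.

Let $x\in F^n(M,J_c)$ satisfy $\delta x=0$. We work in the larger space $X(M,J)$, on which $\delta^2=\omega$ by Lemma \ref{delta}. The component $x_n\in X^n$ of $x$ satisfies $dx_n=0$. Since $\Ext^n_{\frg,\frr}(M,J)=0$, we have $x_n=dy'$ for some $y'\in X^{n-1}(M,J)$. Then $x-\delta y'\in F^{n-2}(M,J)$.

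Now $\omega$ is surjective on $J$, hence on $F^{n-2}(M,J)$. So there is $z\in F^{n-2}(M,J)$ with
\[
x-\delta y'=\omega z=\delta^2z.
\]
Put $y=y'+\delta z\in F^{n-1}(M,J)$. Then $\delta y=x$ and $\omega y=\delta^2y=\delta x=0$. Hence $y$ lies in $F^{n-1}(M,J_c)$, and $x$ is a coboundary.
\end{proof}

\begin{theorem}\label{stable}
Let $M,N\in\caC_c$.
\begin{itemize}
\item[(i)] There are natural maps
\[
\theta^n:\Ext^n_c(M,N)\to\Hom^{\bar n}_\frr(H_D(M),H_D(N)),\qquad n\geq0,
\]
which commute with the connecting homomorphisms in $N$ and satisfy $\theta^0(f)=H_D(f)$. They are bijective for $n\geq m$.
\item[(ii)] There is a long exact sequence
\[
\cdots\to\Ext_c^{n-2}(M,N)\xrightarrow{\tau_{n-2}}\Ext^n_c(M,N)\to\Ext^n_{\frg,\frr}(M,N)\to\Ext_c^{n-1}(M,N)\xrightarrow{\tau_{n-1}}\cdots,
\]
in which $\tau_n$ is bijective for $n\geq m$.
\end{itemize}
\end{theorem}

\begin{proof}
The space $F^n$ lies in the part of $X$ of parity $n$. By Proposition \ref{model} and Lemma \ref{total}, this inclusion induces $\theta^n$. It is natural in $N$ and commutes with $\delta$, which gives the stated compatibilities. It is an equality for $n\geq m-1$. For $n\geq m$, the cocycles and coboundaries in $F^n$ are thus exactly those of parity $n$ in $X$. This proves (i).

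By Lemma \ref{delta}, the inclusions $F^{n-2}\subset F^n$ give a short exact sequence of complexes
\[
0\to(F^{\bullet-2},\delta)\to(F^\bullet,\delta)\to(X^\bullet,d)\to0 .
\]
Its cohomology sequence is the one in (ii). The last assertion follows from (i) and $\theta^{n+2}\tau_n=\theta^n$.
\end{proof}

\begin{cor}\label{vanish}
For $M\in\caC_c$ the following are equivalent:
\begin{itemize}
\item[(i)] $H_D(M)=0$;
\item[(ii)] $M$ has finite projective dimension in $\caC_c$;
\item[(iii)] $M$ has finite injective dimension in $\caC_c$.
\end{itemize}
In this case both dimensions are less than $m$.
\end{cor}

\begin{proof}
If (i) holds, then $\Ext^n_c(M,-)$ and $\Ext_c^n(-,M)$ vanish for $n\geq m$. If (ii) or (iii) holds, then $\Ext^n_c(M,M)=0$ for large even $n$, so the identity map of $H_D(M)$ is zero.
\end{proof}

\begin{example}
The bound in Theorem \ref{stable}(i) cannot be lowered for any pair $(\frg,\frr)$. Take $c=0$, the trivial module $M=\bbC$, and $N=P(\bbC)/\Omega P(\bbC)$. Since $N$ is projective in $\caC_0$, we have $H_D(N)=0$ and $\Ext^m_0(\bbC,N)=0$. The functor $\Ext^m_{\frg,\frr}(\bbC,-)$ is right exact, so $\Ext^m_{\frg,\frr}(\bbC,N)$ maps onto $H^m(\frg,\frr;\bbC)=\bbC$. The long exact sequence now gives $\Ext^{m-1}_0(\bbC,N)\neq0$.
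\end{example}

\begin{remark}
Let $\frr=\frh$, and let $M\in\caC_c$ be simple and admissible. By \cite[Theorem 3.9]{HX}, $H_D(M)=0$ unless $M$ has a highest weight for some Borel subalgebra. If it has one, the top weight of $M\otimes S$ has multiplicity one, so $I(M)\neq0$. Thus the highest weight modules are exactly the simple admissible modules of infinite projective dimension in $\caC_c$.
\end{remark}

\section{Dirac cohomology and the singularity category}

Here we determine which $\frr$-modules occur as Dirac cohomology, and then turn Theorem \ref{stable} into an equivalence of categories.

\subsection{Modules with prescribed Dirac cohomology}
The following construction is a form of the Dirac induction of Pand\v zi\'c and Renard \cite{PR}. The use of a Koszul complex goes back to \cite{HP1}.

\begin{prop}\label{exist}
If $c(E)=c$, there is a finitely generated $Y\in\caC_c$ with $H^+_D(Y)\simeq E$ and $H_D^-(Y)=0$.
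\end{prop}

\begin{proof}
Put $P^\pm=P(E\otimes(S^\pm)^*)$ and $P=P^+\oplus P^-$. Then $\Hom_\frg(P,N)=N_E$ for all $N\in\caC$. The action of $D$ on $N_E$ is natural in $N$, so it is composition with an endomorphism $\sigma$ of $P$. Explicitly,
\[
\sigma(u\otimes x\otimes\xi)=\sum_iuZ_i\otimes x\otimes(\xi\circ Z_i)+u\otimes x\otimes(\xi\circ v).
\]
The map $\sigma$ interchanges $P^+$ and $P^-$, and $\sigma^2=\omega$ by \eqref{square}. Hence $Y=P^+/\sigma P^-$ lies in $\caC_c$. Give it the quotient filtration. The symbol $\bar\sigma$ of $\sigma$ has square $q$, so it is injective. It follows that $\gr Y=\gr P^+/\bar\sigma(\gr P^-)$.

Let $B=A\otimes\End(S)$, and let $e^\pm\in\End(S)$ be the projections onto $S^\pm$. Then $\gr P^\pm\otimes S=E\otimes Be^\pm$, and $\bar\sigma$ becomes right multiplication by $\bar D$. Therefore
\[
\gr Y\otimes S=E\otimes Q^+,\qquad\text{where } Q^\pm=Be^\pm/Be^\mp\bar D .
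\]
The differential is left multiplication by $\bar D$. Note that $Q^+\oplus Q^-=B/B\bar D$.

Define $k_\pm(b)=\bar Db\pm(-1)^{|b|}b\bar D$ for $b\in B=A\otimes\bigwedge\frs$. By \eqref{cliff},
\[
k_+=2\sum_iZ_i\otimes\epsilon_i,\qquad k_-=2\sum_iZ_i\otimes\iota_i .
\]
These are the two Koszul differentials of the regular sequence $Z_1,\dots,Z_m$ in $A$, so each has one-dimensional cohomology. Since $k_-(b\bar D)=k_+(b)\bar D$, right multiplication by $\bar D$ gives an exact sequence of differential spaces
\[
0\to(B,k_+)\to(B,k_-)\to(Q^+\oplus Q^-,\bar D)\to0 .
\]
Hence $\dim H(Q^+)+\dim H(Q^-)\leq2$.

The image of $e^\pm$ in $Q^\pm$ is a cocycle, because $\bar De^\pm=e^\mp\bar D$. Its class is nonzero, because elements of $\bar DB+B\bar D$ have no component of degree zero in $A$. So $H(Q^+)$ is spanned by the even $\frr$-invariant class $e^+$. This shows that $\bar H^+(Y)\simeq E$ and $\bar H^-(Y)=0$. Proposition \ref{finite} finishes the proof.
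\end{proof}

\subsection{The equivalence}
Let $\caC_c^f$ be the abelian category of finitely generated objects of $\caC_c$. By Lemma \ref{proj} it has enough projectives, and its Ext groups are the groups $\Ext_c^n$. Its \emph{singularity category} $D_{\mathrm{sg}}(\caC^f_c)$ is the Verdier quotient of $D^b(\caC_c^f)$ by the bounded complexes of projectives \cite{Bu,O}. Let $\caE_c$ be the category of finite-dimensional semisimple $\bbZ_2$-graded $\frr$-modules all of whose constituents satisfy $c(E)=c$. Its morphisms are the even maps.

\begin{theorem}\label{sing}
Dirac cohomology extends to an equivalence $D_{\mathrm{sg}}(\caC_c^f)\simeq\caE_c$, which carries the shift to the change of parity.
\end{theorem}

\begin{proof}
For a bounded complex $M^\bullet$ in $\caC_c$, let $\Phi(M^\bullet)$ be the cohomology of the $\bbZ_2$-graded total complex of $K(M^\bullet)$. Since $K$ is exact, $\Phi$ is a functor on $D^b(\caC_c)$ extending $H_D$. It takes the shift to the change of parity, and triangles to six-term exact sequences. By Proposition \ref{finite} and Corollary \ref{vanish}, it induces a functor $D_{\mathrm{sg}}(\caC_c^f)\to\caE_c$. This functor is essentially surjective by Proposition \ref{exist}.

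For modules $M$ and $N$, the functor $\Phi$ gives maps
\[
\Ext_c^n(M,N)=\Hom_{D^b(\caC_c)}(M,N[n])\to\Hom_\frr^{\bar n}(H_D(M),H_D(N)).
\]
For $n=0$ this is $\theta^0$, and the maps commute up to sign with the connecting homomorphisms in $N$. Embedding $N$ in an injective and using induction on $n$, we see that they equal $\pm\theta^n$. So they are bijective for $n\geq m$.

By truncating a projective resolution, any object of $D_{\mathrm{sg}}(\caC^f_c)$ can be written as $M[a]$ with $M\in\caC_c^f$, for every sufficiently large $a$. Any two objects can thus be written as $M[a]$ and $N[a+n]$ with $n\geq m$. The previous paragraph then shows that $\Phi$ is full on $D_{\mathrm{sg}}(\caC^f_c)$. If $\Phi(M[a])=0$, then $M$ has finite projective dimension by Corollary \ref{vanish}. So $\Phi$ kills no nonzero object.

Faithfulness follows by an argument of Rickard \cite{Ri}. Suppose that $\Phi(f)=0$, and complete $f$ to a triangle $L\xrightarrow{f}L'\xrightarrow{g}L''\to L[1]$. Then $\Phi(g)$ is injective, hence split. By fullness there is $h:L''\to L'$ with $\Phi(hg)=1$. The cone of $hg$ is killed by $\Phi$, so $hg$ is invertible. Since $gf=0$, we get $f=0$.
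\end{proof}

\section{Holonomic modules}

In this section we describe a large class of modules on which the Euler-Poincar\'e pairing is defined. The arguments are standard applications of $\caD$-module theory.

Let $\caB$ be the flag variety of $\frg$ and $\mu:T^*\caB\to\frg^*$ the moment map. Let $M$ be a finitely generated $\frg$-module which is killed by an ideal of finite codimension in the center $Z(\frg)$ of $U$. Write $\AV(M)$ for its associated variety. We call $M$ \emph{holonomic} if
\[
\dim(\AV(M)\cap\mathbb O)\leq\tfrac12\dim\mathbb O
\]
for every nilpotent orbit $\mathbb O$; compare \cite{L}. The fibers of $\mu$ over $\mathbb O$ have dimension $\dim\caB-\frac12\dim\mathbb O$. So the condition is equivalent to $\dim\mu^{-1}(\AV(M))\leq\dim\caB$. It passes to subquotients.

\begin{prop}\label{holo}
If $M,N\in\caC$ are holonomic, then $\Ext^*_{\frg,\frr}(M,N)$ is finite-dimensional.
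\end{prop}

\begin{proof}
After filtering $N$, we may assume that it has an infinitesimal character $\chi$. By \cite{BB}, there is a sheaf $\caD$ of twisted differential operators on $\caB$, with global sections $U/U\Ker\chi$, whose quasi-coherent modules have no higher cohomology. Hence $N\simeq R\Gamma(\caB,\caN)$ for $\caN=\caD\otimes_UN$. By adjunction,
\begin{equation}\label{adj}
R\Hom_U(M,N)\simeq R\Hom_\caD(\caD\otimes^L_UM,\caN).
\end{equation}
Resolve $M$ by finitely generated filtered free modules so that the associated graded complex resolves $\gr M$. This gives $\operatorname{Tor}_i^U(\caD,M)$ a good filtration whose graded module is a subquotient of $\operatorname{Tor}_i^{\operatorname{Sym}\frg}(\mathcal O_{T^*\caB},\gr M)$. The latter is supported on $\mu^{-1}(\AV(M))$. So $\caD\otimes_U^LM$ has holonomic cohomology, and it is bounded because $U$ has finite global dimension. In the same way $\caN$ is holonomic.

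Up to a shift, the right side of \eqref{adj} is the de Rham cohomology of the tensor product of $\caN$ with the dual of $\caD\otimes_U^LM$. The twists cancel in this product, so it is an ordinary holonomic complex, and its de Rham cohomology is finite-dimensional \cite[\S\S2.6, 3.2]{HTT}. Thus $\Ext^*_U(M,N)=H^*(\frg,\Hom_\bbC(M,N))$ is finite-dimensional.

Now consider the Hochschild-Serre spectral sequence of $\frr\subset\frg$ converging to this space. The cohomology of $\frr$ with values in a nontrivial finite-dimensional simple module vanishes, so
\[
\textstyle E_1^{i,j}=H^j\bigl(\frr,\Hom_\bbC(\bigwedge^i\frs\otimes M,N)\bigr)=H^j(\frr)\otimes X^i(M,N).
\]
The sequence is a module over the one with trivial coefficients, in which $d_1$ kills $H^*(\frr)$ \cite{HoS}. Hence $E_2^{i,j}=H^j(\frr)\otimes\Ext^i_{\frg,\frr}(M,N)$. The finite-dimensional space $E_\infty^{i,0}$ is obtained from $E_2^{i,0}$ by dividing by the images of differentials from columns to its left. By induction on $i$, each $E_2^{i,0}$ is finite-dimensional.
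\end{proof}

\begin{example}\label{hc}
Let $\frk\supset\frh$ be reductive, and let $M$ be a finitely generated admissible $(\frg,\frk)$-module. Petukhov \cite{Pe} proved that $\AV(M)$ meets each nilpotent orbit in an isotropic subvariety. So $M$ is a holonomic weight module. This covers the weight modules of \cite{HX}, and the Harish-Chandra modules of every real form for which $\frh$ is compact.
\end{example}

A \emph{Gelfand-Tsetlin module} is a $\frgl_n$-module which is locally finite under the commutative algebra generated by $Z(\frgl_1),\dots,Z(\frgl_n)$. For $n\geq3$, the generic simple ones have infinite-dimensional weight spaces.

\begin{lemma}\label{gt}
Every simple Gelfand-Tsetlin module $M$ is a holonomic weight module.
\end{lemma}

\begin{proof}
The module $M$ is generated by a common eigenvector of the $Z(\frgl_k)$. This is a weight vector, so $M$ is a weight module. Taking symbols, we see that $\AV(M)$ lies in the set $Y_n$ of matrices all of whose upper left square blocks are nilpotent. Let $\caB_n$ and $\mu_n$ refer to $\frgl_n$, and let $\eta_n$ be the symplectic form of $T^*\caB_n$. It suffices to show that $\Lambda_n=\mu_n^{-1}(Y_n)$ is isotropic. We use induction on $n$, the case $n=1$ being trivial.

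The group $GL_{n-1}$ has finitely many orbits on $\caB_n\times\caB_{n-1}$ \cite{Ha}. The union of their conormal bundles is the isotropic variety
\[
\Sigma=\{(z,z')\in T^*\caB_n\times T^*\caB_{n-1}\mid\mu_n(z)|_{\frgl_{n-1}}+\mu_{n-1}(z')=0\}.
\]
Let $\Sigma'\subset\Sigma$ be defined by $z'\in\Lambda_{n-1}$, and let $p_1,p_2$ be the projections. Then $p_1(\Sigma')=\Lambda_n$. Subvarieties of isotropic varieties are isotropic \cite[Proposition 1.3.30]{CG}. So both $p_1^*\eta_n+p_2^*\eta_{n-1}$ and $p_2^*\eta_{n-1}$ vanish on the smooth locus of $\Sigma'$. Hence $p_1^*\eta_n$ vanishes there, and $\Lambda_n$ is isotropic by generic smoothness.
\end{proof}

\section{Euler-Poincar\'e pairing without admissibility}

We now return to the ordinary Ext groups. Our goal is the following result, in which the modules need be neither admissible nor finitely generated.

\begin{theorem}\label{main}
Let $M$ and $N$ be $(\frg,\frr)$-modules, on each of which $\Omega$ acts by a scalar. There is a vector space $R$ such that
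\[
\begin{aligned}
\bigoplus_{n\ \mathrm{even}}\Ext^n_{\frg,\frr}(M,N)&\simeq\Hom_\frr^+(H_D(M),H_D(N))\oplus R,\\
\bigoplus_{n\ \mathrm{odd}}\Ext^n_{\frg,\frr}(M,N)&\simeq\Hom_\frr^-(H_D(M),H_D(N))\oplus R.
\end{aligned}
\]
If both scalars equal $c$, one can take $R=\bigoplus_{n<m}\Ker\tau_n$. In particular, if $\Ext^*_{\frg,\frr}(M,N)$ is finite-dimensional, then so is $\Hom_\frr(H_D(M),H_D(N))$, and
\[
\EP_{\frg,\frr}(M,N)=[H_D(M),H_D(N)]_\frr .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
Suppose first that $M\in\caC_c$ and $N\in\caC_{c'}$ with $c\neq c'$. By Lemma \ref{delta}, the part of $\delta^2$ of degree zero is $d\partial+\partial d=c'-c$. So all the Ext groups vanish. The constituents $E$ of $H_D(M)$ have $c(E)=c$, and those of $H_D(N)$ have $c(E)=c'$. Thus the theorem holds with $R=0$.

Now let $M,N\in\caC_c$. Put
\[
T^n=\Ext^n_c(M,N),\qquad R^n=\Ker\tau_n,\qquad G^n=T^n/\tau_{n-2}(T^{n-2}).
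\]
These spaces are zero for $n<0$. By Theorem \ref{stable}(ii), $R^n=0$ for $n\geq m$, and
\begin{equation}\label{split}
\Ext^n_{\frg,\frr}(M,N)\simeq G^n\oplus R^{n-1}.
\end{equation}
Both $T^n\oplus R^{n-2}$ and $G^n\oplus T^{n-2}$ are isomorphic to $G^n\oplus\operatorname{Im}\tau_{n-2}\oplus R^{n-2}$. By induction on $n$ we obtain
\[
T^n\oplus R^{n-2}\oplus R^{n-4}\oplus\cdots\simeq G^n\oplus G^{n-2}\oplus\cdots .
\]
No summand is cancelled in this induction, so it is valid in infinite dimension. Add $R^{n-1}\oplus R^{n-3}\oplus\cdots$ to both sides and use \eqref{split}. The result is
\[
T^n\oplus\bigoplus_{j<n}R^j\simeq\Ext^n_{\frg,\frr}(M,N)\oplus\Ext^{n-2}_{\frg,\frr}(M,N)\oplus\cdots .
\]
Take $n=m$ and $n=m+1$. In both cases $\bigoplus_{j<n}R^j=R$, and Theorem \ref{stable}(i) identifies $T^n$ with $\Hom^{\bar n}_\frr(H_D(M),H_D(N))$. Since $\Ext^j_{\frg,\frr}=0$ for $j>m$, these are the two asserted isomorphisms. The last statement follows by subtracting dimensions. \qed

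\begin{remark}
The hypothesis on $\Omega$ cannot be dropped. For $M=P(\bbC)$ and $N=\bbC$ we have $\EP_{\frg,\frr}(M,N)=1$. But $D$ is injective on $M\otimes S$ by \eqref{inj} and \eqref{square}, so $H_D(M)=0$. The space $R$ cannot be dropped either: it is nonzero whenever $M=N\neq0$ and $H_D(M)=0$.
\end{remark}

\subsection{Consequences}
Additivity extends the identity to modules on which $\Omega$ is not a scalar.

\begin{theorem}\label{index}
Let $M$ and $N$ be finitely generated $\Omega$-finite $(\frg,\frr)$-modules. Suppose that $N$ is admissible, or that $M$ and $N$ are both holonomic. Then $\Ext^*_{\frg,\frr}(M,N)$ is finite-dimensional and
\[
\EP_{\frg,\frr}(M,N)=[I(M),I(N)]_\frr .
\]
\end{theorem}

\begin{proof}
Since $U$ is noetherian, $M$ has a resolution by modules $P(W_i)$ with $W_i$ finite-dimensional. This gives finiteness when $N$ is admissible. In the holonomic case we use Proposition \ref{holo}. The hypotheses pass to subquotients, and both sides are additive in each variable. So we may assume that $\Omega$ acts on $M$ and on $N$ by scalars, and Theorem \ref{main} applies.
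\end{proof}

When $\frr=\frh$ and both modules are admissible, this is \cite[Theorem 6.1]{HX}. When $\frr$ is a symmetric subalgebra of full rank and both modules are admissible, it is the identity conjectured in \cite{R}. By Example \ref{hc} and Lemma \ref{gt}, it also applies with $\frr=\frh$ to simple Gelfand-Tsetlin modules, and to Harish-Chandra modules of two different real forms.

\begin{remark}
For arbitrary finitely generated $M,N\in\caC_c$, Proposition \ref{finite} and Theorem \ref{stable} give
\[
[I(M),I(N)]_\frr=\dim\Ext_c^m(M,N)-\dim\Ext_c^{m+1}(M,N).
\]
So the Dirac index pairing keeps a homological meaning even where $\EP_{\frg,\frr}$ is undefined. This covers any two simple weight modules with the same Casimir eigenvalue.
\end{remark}

\begin{cor}
On holonomic $(\frg,\frr)$-modules, the pairing $\EP_{\frg,\frr}$ is symmetric and positive semidefinite. If $\frr=\frh$ and $\frh\oplus\frn$ is any Borel subalgebra, then every holonomic weight module $N$ satisfies
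\[
\sum_i(-1)^iH^i(\frn,N)\otimes\bbC_{\rho(\frn)}=\pm I(N).
\]
Here $\rho(\frn)$ is half the sum of the roots of $\frn$, and the sign depends only on $\frn$.
\end{cor}

\begin{proof}
The first statement holds for $[\,,]_\frr$, hence for $\EP_{\frg,\frr}$. For the second, let $M$ be the Verma module of highest weight $\lambda$. Frobenius reciprocity gives $\Ext^i_{\frg,\frh}(M,N)\simeq H^i(\frn,N)_\lambda$. The character of $M$ gives $I(M)=\pm\bbC_{\lambda+\rho(\frn)}$, with a sign independent of $\lambda$. Now apply Theorem \ref{index} for every $\lambda$.
\end{proof}

For Harish-Chandra modules, the resulting independence of $\frn$ was obtained in \cite{HMS} from the Osborne character formula.

\end{document}
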